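# Minmax Regret for Sink Location on Dynamic Flow Trees with General Capacities

Claude

*Autonomous unpublished manuscript*

## Abstract

A dynamic flow network gives every edge a length and a capacity and places some amount of flow on every vertex. The sink location problem asks where to put an exit so that all flow reaches it as early as possible. In the minmax regret version, each amount is only known to lie in an interval. The sink should minimize the worst-case excess of its evacuation time over that of the best sink chosen in hindsight.

Polynomial time algorithms are known for trees whose edges all have the same capacity. For general capacities they are known only for paths.

This paper treats trees with general capacities. We find, in polynomial time, a sink whose regret is at most 6 times the optimum, and show that a factor below 2 is impossible unless P = NP. Finding a good sink turns out to be much easier than evaluating it: the optimal regret *value* can be approximated within a factor of $n$, but not within $n^{1-\varepsilon}$ unless P = NP. For any number of sinks, we also give an approximation scheme that meets the optimal regret guarantee in every scenario, up to a factor $1+\varepsilon$ in evacuation time.

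## 1 Introduction

Dynamic flow networks, which go back to Ford and Fulkerson [8], describe flow that takes time to move. Each vertex $v$ initially holds a *weight* of $w_v$ units of flow. Each edge $e$ has a *length* $d_e$, its transit time, and a *capacity* $c_e$, the largest rate at which flow can enter it. Flow that arrives faster has to wait. The network has *uniform capacity* if all $c_e$ are equal.

These networks are a standard model of evacuation. Everyone passing through a vertex follows the same exit sign, so the flow is *confluent*. The *sink location* problem is to place the exits so that the last person leaves as early as possible. On general graphs, confluent evacuation is hard to approximate even for one given sink [10]. Attention has therefore centered on paths [4] and trees [6, 17], where any number of sinks can be placed optimally in polynomial time.

A planner seldom knows the weights in advance. In the *minmax regret* model of robust optimization [1, 16], only a range $[w_v^-,w_v^+]$ is given for each vertex, and a choice of weights from these ranges is a *scenario*. The regret of a sink in a scenario is its evacuation time minus the best possible one. The goal is to minimize the maximum regret. Classical location problems such as $k$-center have long been studied in this model [3].

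The uniform capacity case is well understood. One sink on a path was placed in $O(n\log^2 n)$ time in [7] and in $O(n)$ time in [5]. The $k$-sink problem on paths was solved in [2]. On trees, one sink was treated in [13] and improved to $O(n\log n)$ time in [5], and $k$ sinks were treated in [12]. These algorithms rely on a small set of scenarios that always contains a worst one.

For general capacities, Golin and Sandeep [11] solved the 1-sink problem on paths in $O(n^4\log n)$ time. They left trees open, and they point out in [12] that the known methods offer no evident way to attack them. Our main result is a constant factor approximation for this problem. We know of no earlier approximation guarantee for it. Write $R_{\max}(x)$ for the maximum regret of sink $x$, and $R_{OPT}$ for its minimum over $x$.

**Theorem 1.** *On a tree with $n$ vertices and general capacities, a sink $x$ with $R_{\max}(x)\le 6R_{OPT}$ can be found in polynomial time. So can a number $\hat R$ with $\hat R\le R_{OPT}\le (n-1)\hat R$.*

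Both parts are best possible in order of magnitude, the second up to a factor $n^{o(1)}$.

**Theorem 2.** *Fix $\varepsilon>0$. Unless P = NP, no polynomial time algorithm for trees with general capacities can*

*(a) always find a sink $x$ with $R_{\max}(x)\le(2-\varepsilon)R_{OPT}$, or*

*(b) approximate the number $R_{OPT}$ within a factor of $n^{1-\varepsilon}$.*

Part (b) shows that the algorithm of Theorem 1 cannot work by estimating the regret of each sink. Instead, we prove that if two sinks both do well on a simple family of scenarios, then neither is much slower than the other in any scenario. For linear objectives, the midpoint scenario gives a 2-approximation [15], but that argument relies on a linearity that evacuation times lack. We do not close the gap between 2 and 6.

The hardness disappears if a small *relative* error in evacuation time is allowed, even with many sinks. Let $\Theta^k_{OPT}(s)$ be the optimal $k$-sink evacuation time in scenario $s$, and let $R^k_{OPT}$ be the $k$-sink minmax regret.

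**Theorem 3.** *Given a tree with general capacities, any $k$, and $0<\varepsilon\le 1$, one can find a $k$-sink evacuation protocol whose evacuation time in every scenario $s$ is at most*
$$(1+\varepsilon)\bigl(\Theta^k_{OPT}(s)+R^k_{OPT}\bigr).$$
*The running time is $(n/\varepsilon)^{O(1/\varepsilon)}$ times a polynomial in the input size.*

Section 2 defines the problem and collects basic tools. Section 3 contains the main structural result, Theorem 7. Section 4 derives Theorem 1 from it, assuming that a certain lower bound on regret can be evaluated efficiently, and Section 5 shows how to evaluate it. Sections 6 and 7 prove Theorems 2 and 3. Section 8 lists open questions.

*Note: We work with the discrete version, in which sinks lie on vertices. In the continuous version they may also lie inside edges. Theorem 2 holds for both versions. Section 4 shows that the sink guarantee of Theorem 1 holds in the continuous version with $6+\varepsilon$ in place of 6.*

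## 2 Preliminaries

### 2.1 Dynamic Confluent Flows on Trees

The input is a tree $T=(V,E)$ with positive rational lengths and capacities. The distance between $u$ and $v$ is $d(u,v)$. A scenario $s$ gives each vertex a weight $w_v(s)\ge0$. A sink inside an edge is treated as a subdividing vertex of weight zero.

Everything in this section remains valid for edges of length zero, which we use in intermediate constructions. We write $[\,\cdot\,]$ for the indicator of a condition.

**Definition 1 (Branch).** For a directed edge $e=(u,v)$, the *branch* $e$ consists of that edge and the component of $T-e$ containing $u$. It *enters* $v$. Let $q_e(t:s)$ be the amount of its flow that has not reached $v$ before time $t$. Its *finishing time* is
$$h_e(s)=\min\{t\ge0: q_e(t:s)=0\}.$$

Flow enters an edge as soon as the capacity allows, so $q_e$ satisfies the usual queue recursion (cf. [17]):
$$q_e(t+d_e:s)=\max_{t'\le t}\Bigl\{w_u(s)[t'\le0]+\sum_{e'}q_{e'}(t':s)-c_e(t-t')\Bigr\}.\tag{1}$$
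Here $e'$ ranges over the branches entering $u$, other than $(v,u)$. In particular, a branch finishes no earlier than any branch contained in it.

The *evacuation time* $\Theta(x:s)$ is the largest finishing time of a branch entering $x$. For a subtree $U$ containing $x$, the same quantity computed inside $U$ is denoted by $\Theta(U,x:s)$.

**Definition 2 (Labelling).** Let $x$ be a vertex of a subtree $U$. For $v\in U\setminus\{x\}$, let $p(v)$ be the next vertex towards $x$, and let $c_v$ be the capacity of $(v,p(v))$. A *$t$-labelling* is a map $\alpha:U\to\mathbb R$ with $\alpha_x=t$ and $\alpha_v\le\alpha_{p(v)}$. It *counts* $v\neq x$ if $\alpha_v\le d(v,x)$. Its *value* is
$$\mathrm{val}(\alpha:s)=\sum_{v\text{ counted}}w_v(s)-\sum_{v\ne x}c_v\,(\alpha_{p(v)}-\alpha_v).$$

Labellings are the cuts of the time-expanded network.

**Lemma 4.**

1. *The amount of flow from $U\setminus\{x\}$ that has not reached $x$ before time $t$ is the maximum value of a $t$-labelling. Thus, for $t\ge0$, $\Theta(U,x:s)>t$ if and only if some $t$-labelling has positive value.*
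2. *The maximum is attained with all labels in $\{t\}\cup\{d(v,x):v\in U\}$.*
3. *$\Theta(U,x:s)$ is nondecreasing in the weights and the distances. If each $d(v,x)$ grows by at most $\zeta$, then $\Theta(U,x:s)$ grows by at most $\zeta$.*

*Proof.* For item 1, unroll (1), writing the time $t'$ chosen at $v$ as $\alpha_v-d(v,x)$.

For item 2, fix a set of vertices that must be counted. What remains is a linear program. At a vertex of its feasible region, every label is tied by tight constraints to $t$ or to some $d(v,x)$.

Item 3 follows from item 1. For the last claim, shift all labels by $\zeta$. ∎

### 2.2 Regret

A scenario is *legal* if $w_v^-\le w_v(s)\le w_v^+$ for all $v$. Let $s^-$ and $s^+$ be the scenarios with all weights at their lower and upper bounds, respectively.

**Definition 3 (Regret).** Set
$$\Theta_{OPT}(s)=\min_x\Theta(x:s),\qquad R(x:s)=\Theta(x:s)-\Theta_{OPT}(s),$$
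$$R_{\max}(x)=\sup_{s\text{ legal}}R(x:s),\qquad R_{OPT}=\min_xR_{\max}(x).$$

### 2.3 Technical tools for later use

Among all legal ways for a branch to finish by time $\theta$, one is the most demanding at every moment. This reflects the well-known submodular structure of flows over time [14]. We give a direct proof.

**Lemma 5.** *Let $e$ be a branch.*

*(a) If $s\le s'$ coordinatewise, then $q_e(t:s')-q_e(t:s)$ is nonnegative and nonincreasing in $t$.*

*(b) Let $\theta\ge h_e(s^-)$, and set*
$$q_e^\theta(t)=\max\{0,\;q_e(t:s^+)-q_e(\theta:s^+)\}.$$
*Every legal $s$ with $h_e(s)\le\theta$ satisfies $q_e(t:s)\le q^\theta_e(t)$ for all $t$. Some legal choice of weights on the branch gives equality for all $t$.*

*Proof.* Use labellings of the branch, with the vertex it enters as the sink. The value is a sum of functions of single labels. So the pointwise minimum $\alpha\wedge\alpha'$ and maximum $\alpha\vee\alpha'$ of two labellings satisfy
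$$\mathrm{val}(\alpha\wedge\alpha':s)+\mathrm{val}(\alpha\vee\alpha':s)=\mathrm{val}(\alpha:s)+\mathrm{val}(\alpha':s).\tag{2}$$

(a) Nonnegativity is clear. Let $t_1\le t_2$. Take an optimal $t_1$-labelling $\alpha$ for $s$ and an optimal $t_2$-labelling $\alpha'$ for $s'$. Every vertex counted by $\alpha'$ is counted by $\alpha\wedge\alpha'$, so (2) gives
$$\mathrm{val}(\alpha\wedge\alpha':s')+\mathrm{val}(\alpha\vee\alpha':s)\ge \mathrm{val}(\alpha:s)+\mathrm{val}(\alpha':s').$$
Hence $q_e(t_1:s')+q_e(t_2:s)\ge q_e(t_1:s)+q_e(t_2:s')$.

(b) The inequality is (a) with $s'=s^+$. For equality, choose a legal $s$ with $q_e(\theta:s)=0$ and with maximum total weight on the branch. All $\theta$-labellings have value at most zero under $s$.

If $w_v(s)<w_v^+$, then some $\theta$-labelling of value zero counts $v$, since otherwise $w_v$ could be raised. By (2), the minimum of two labellings of value zero again has value zero. So one labelling of value zero counts all such $v$. Evaluating it under $s^+$ gives
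$$q_e(\theta:s^+)\ge\sum_v\bigl(w_v^+-w_v(s)\bigr)=q_e(0:s^+)-q_e(0:s).$$
By (a), the difference $q_e(t:s^+)-q_e(t:s)$ is therefore constant for $t\le\theta$, and it equals $q_e(\theta:s^+)$. ∎

A branch whose weights give equality in (b) is called *$\theta$-saturated*.

Now fix a path $P=(p_0,\dots,p_m)$ in $T$, and let $c_k$ be the capacity of $(p_k,p_{k+1})$. *Block* $k$ consists of $p_k$ and the branches entering $p_k$ from outside $P$. Its *input function* is
$$f_k(t:s)=w_{p_k}(s)[t\le0]+\sum_{e}q_e(t:s),$$
where the sum is over those branches.

Let $\Theta_L(k:s)$ be the finishing time of the branch $(p_{k-1},p_k)$, and let $\Theta_R(k:s)$ be that of $(p_{k+1},p_k)$. Set $\Theta_L(0:s)=\Theta_R(m:s)=0$. Unrolling (1) along $P$ gives
$$q_{(p_{k-1},p_k)}(t:s)=\max_{\alpha_0\le\dots\le\alpha_k=t}\;\sum_{j<k}\Bigl(f_j\bigl(\alpha_j-d(p_j,p_k):s\bigr)-c_j(\alpha_{j+1}-\alpha_j)\Bigr).\tag{3}$$
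A symmetric formula holds in the other direction. Thus $\Theta_L$ and $\Theta_R$ depend on the blocks only through their input functions, and they are monotone in those functions.

**Lemma 6.** *Suppose that $c=c_{k-1}$ is the smallest of $c_0,\dots,c_{k-1}$. Let $F(\beta)=\sum_{j<k}f_j(\beta-d(p_j,p_k):s)$. Then*
$$\Theta_L(k:s)=\sup\{\beta+F(\beta)/c\;:\;F(\beta)>0\},$$
*where the supremum of the empty set is 0.*

*Proof.* In (3), lower $\alpha_1,\dots,\alpha_{k-1}$ to $\alpha_0$. No input term decreases, and the total capacity term does not increase. So (3) equals $\max_{\beta\le t}\{F(\beta)-c(t-\beta)\}$. Since $F$ is nonincreasing, this is positive exactly when $t$ is below the stated supremum. ∎

## 3 Reduction to scenarios with one saturated interval

Let $P$ run from $x=p_0$ to $y=p_m$, with $m\ge1$, and let $\theta\ge\Theta(y:s^-)$. Under $s^-$, every branch of every block finishes by time $\theta$, so each of them can be $\theta$-saturated.

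**Definition 4 (Interval scenario).** Let $J\subseteq\{0,\dots,m\}$ be an interval, possibly empty. The legal scenario $s_J^\theta$ is defined as follows.

- For $k\in J$, vertex $p_k$ has its maximum weight and all branches of block $k$ are $\theta$-saturated.
- All other weights are at their lower bounds.

Set
$$\ell_k(J)=\Theta_L(k:s_J^\theta),\qquad r_k(J)=\Theta_R(k:s_J^\theta),\qquad M_k(J)=\max\{\theta,\ell_k(J),r_k(J)\}.$$

These scenarios play the role that the two-varying scenarios play on paths in [11]. All branches of all blocks finish by $\theta$, so
$$M_k(J)\ge\Theta(p_k:s_J^\theta)\ge\Theta_{OPT}(s^\theta_J).\tag{4}$$

The quantity $\ell_k(J)$ depends only on the elements of $J$ below $k$. It is nondecreasing in both $k$ and $J$. Symmetric statements hold for $r_k(J)$.

**Theorem 7.** *Let $\rho\ge0$ and $\theta\ge\max\{\Theta(x:s^-),\Theta(y:s^-)\}$. Suppose that, for every interval $J$ and every $k$,*
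$$r_0(J)\le M_k(J)+\rho\qquad\text{and}\qquad \ell_m(J)\le M_k(J)+\rho.\tag{5}$$
*Then every legal scenario $s$ with $\Theta(y:s)\le\theta$ has $\Theta(x:s)\le\theta+5\rho$.*

*Proof.* By the choice of $\theta$, we have $\ell_k(\emptyset)\le\theta$ and $r_k(\emptyset)\le\theta$ for all $k$. Hence $M_k(\{k\})=\theta$, and (5) gives
$$\ell_m(\{k\})\le\theta+\rho.\tag{6}$$
Let $(p_{v-1},p_v)$ be an edge of $P$ of minimum capacity $c$, and set $K=\{0,\dots,v-1\}$.

**Claim 1.** *If $K$ is the disjoint union of intervals $A$ and $B$, then*
$$\ell_v(K)\ge\ell_v(A)+\ell_v(B)-(\theta+\rho).$$

For $J\subseteq K$, let $F_J$ be the function of Lemma 6 for $k=v$ and scenario $s^\theta_J$. By Lemma 5(a),
$$F_J=F_\emptyset+\sum_{j\in J}\Delta_j,$$
where every $\Delta_j$ is nonnegative and nonincreasing. If $F_A$ or $F_B$ vanishes identically, the claim is trivial.

Otherwise take any $\beta_A,\beta_B$ with $F_A(\beta_A)>0$ and $F_B(\beta_B)>0$. Without loss of generality, $\beta_A\le\beta_B$. Then
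$$F_K(\beta_A)=F_A(\beta_A)+\sum_{j\in B}\Delta_j(\beta_A)\ge F_A(\beta_A)+F_B(\beta_B)-F_\emptyset(\beta_B).$$
By Lemma 6,
$$\ell_v(K)\ge\Bigl(\beta_A+\frac{F_A(\beta_A)}c\Bigr)+\Bigl(\beta_B+\frac{F_B(\beta_B)}c\Bigr)-\Bigl(\beta_B+\frac{F_\emptyset(\beta_B)}c\Bigr).$$

We bound the last bracket. If $F_\emptyset(\beta_B)>0$, it is at most $\ell_v(\emptyset)\le\theta$. Otherwise it equals $\beta_B$, and $F_{\{j\}}(\beta_B)>0$ for some $j\in B$. Then (6) gives $\beta_B\le\ell_v(\{j\})\le\theta+\rho$. Taking suprema over $\beta_A$ and $\beta_B$ proves Claim 1.

**Claim 2.** $\ell_v(K)\le\theta+4\rho$.

Write $\Lambda=\ell_v(K)$ and suppose that $\Lambda>\theta+4\rho$. Since $\ell_m(K)\ge\Lambda$, condition (5) gives
$$M_k(K)\ge\Lambda-\rho>\theta\quad\text{for every }k.$$
Let $k$ be the largest index in $K$ with $\ell_k(K)<\Lambda-\rho$. It exists because $\ell_0(K)=0$. Set $A=\{0,\dots,k\}$ and $B=K\setminus A$.

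By the maximality of $k$, or by the definition of $\Lambda$ if $k+1=v$,
$$\ell_v(A)\ge\ell_{k+1}(A)=\ell_{k+1}(K)\ge\Lambda-\rho.$$

The maximum defining $M_k(K)$ must be attained by $r_k(K)$. Therefore
$$r_0(B)\ge r_k(B)=r_k(K)\ge\Lambda-\rho.$$
Applying (5) to $B$ gives $M_v(B)\ge\Lambda-2\rho>\theta$. Since $r_v(B)=r_v(\emptyset)\le\theta$, it follows that
$$\ell_v(B)\ge\Lambda-2\rho.$$

Claim 1 now yields $\Lambda\ge2\Lambda-\theta-4\rho$, contrary to our assumption. This proves Claim 2.

**Completing the proof.** The hypotheses are symmetric in $x$ and $y$, so also $r_{v-1}(\{v,\dots,m\})\le\theta+4\rho$. Let $I=\{0,\dots,m\}$. Then
$$\ell_v(I)\le\theta+4\rho\qquad\text{and}\qquad r_v(I)\le r_{v-1}(I)\le\theta+4\rho.$$
Thus $M_v(I)\le\theta+4\rho$, and (5) gives $r_0(I)\le\theta+5\rho$.

Finally, let $s$ be legal with $\Theta(y:s)\le\theta$. Every branch of every block finishes by $\theta$ under $s$. By Lemma 5(b), each input function under $s$ is at most the corresponding one under $s^\theta_I$. Hence $\Theta(x:s)\le\max\{\theta,r_0(I)\}\le\theta+5\rho$. ∎

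## 4 The Algorithm

**Definition 5.** For a vertex $x$, let $\hat R(x)$ be the larger of $R(x:s^-)$ and
$$\sup\;\bigl(r_0(J)-M_k(J)\bigr).$$
The supremum ranges over all vertices $y\neq x$, all $\theta\ge\Theta(y:s^-)$, and all intervals $J$ and indices $k$ on the path from $x$ to $y$.

By (4), $\hat R(x)\le R_{\max}(x)$. Section 5 proves the following.

**Theorem 8.** *$\hat R(x)$ can be computed in polynomial time.*

The algorithm evaluates $\hat R$ at every vertex and returns a minimizer.

**Lemma 9.** *If $x$ minimizes $\hat R$, then $R_{\max}(x)\le6R_{\max}(y)$ for every vertex $y$.*

*Proof.* We may assume that $y\ne x$. Set $\rho=R_{\max}(y)$, so that $\hat R(x)\le\hat R(y)\le\rho$. Let $s$ be legal, and set $\theta=\Theta_{OPT}(s)+\rho$. Then
$$\Theta(y:s^-)\le\Theta(y:s)\le\theta\qquad\text{and}\qquad\Theta(x:s^-)\le\Theta_{OPT}(s^-)+\hat R(x)\le\theta.$$

The first inequality of (5) holds because $\hat R(x)\le\rho$. The second follows from (4) and $R_{\max}(y)=\rho$. Theorem 7 now gives $\Theta(x:s)\le\Theta_{OPT}(s)+6\rho$. ∎

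**Lemma 10.** *Every vertex $x$ satisfies $R_{\max}(x)\le(n-1)\hat R(x)$.*

*Proof.* Let $s$ be legal with $R(x:s)>0$. Walk from $x=p_0$ to an optimal sink for $s$. Some step of the walk satisfies
$$\Theta(p_{k-1}:s)-\Theta(p_k:s)\ge R(x:s)/(n-1).$$
Every branch entering $p_{k-1}$ other than $(p_k,p_{k-1})$ finishes by time $\Theta(p_k:s)$. So $(p_k,p_{k-1})$ finishes at time $\Theta(p_{k-1}:s)$.

In Definition 5, take $y=p_k$, $\theta=\Theta(p_k:s)$ and $J=\{k\}$. Then $M_k(J)=\theta$. Lemma 5(b) gives $r_0(J)\ge r_{k-1}(J)\ge\Theta(p_{k-1}:s)$. Hence $\hat R(x)\ge R(x:s)/(n-1)$. ∎

Theorem 8 and Lemmas 9 and 10 prove Theorem 1, with $\hat R=\min_x\hat R(x)$.

**The continuous version.** The proof of Lemma 9 is unchanged if $\Theta_{OPT}$ is taken over all points of $T$. Inside an edge, the evacuation time of a fixed scenario is the maximum of two linear functions, so its optimal sink is easy to compute. It therefore suffices to subdivide $T$ so that some vertex $y$ has $R_{\max}(y)\le(1+\varepsilon)R_{OPT}$.

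Assume that $s^+\ne0$. Let $o$ be an optimal sink for $s^+$, and let $x^*$ be a minmax regret sink. Suppose that we move the sink away from $o$. Immediately after leaving $o$, the flow behind the sink needs time at least $\Theta(o:s^+)$, since otherwise a small move would improve on $o$. Its finishing time then grows at least as fast as the distance moved. Hence $d(o,x^*)\le R_{OPT}$.

By Lemma 4, evacuation times are piecewise linear in the sink position and the weights, with coefficients of polynomial size. The standard size bound for vertices of rational polyhedra thus gives a number $\zeta>0$ of polynomial size such that $R_{OPT}=0$ or $R_{OPT}\ge\zeta$.

Subdivide $T$ at $o$ and at all points whose distance from $o$ is $\varepsilon\zeta(1+\varepsilon)^i$ for an integer $i\geq0$. This adds polynomially many vertices. Let $y$ be the first vertex on the way from $x^*$ to $o$. Then $d(x^*,y)\le\varepsilon R_{OPT}$. Moving a sink from inside an edge to an endpoint raises its evacuation time by at most the distance moved, so $y$ is as required.

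## 5 The proof of Theorem 8

There are polynomially many choices of $y$, $J$ and $k$. It suffices to show that $\ell_k(J)$ and $r_k(J)$, as functions of $\theta$, are piecewise linear with polynomially many pieces and can be constructed in polynomial time. They need not be continuous. The supremum in Definition 5 is then found by scanning the pieces. By symmetry, we only treat $\ell_k(J)$.

First consider a fixed scenario. The functions $q_e$ can be built from the leaves upwards using (1). The outflow rate of a queue can increase only when its inflow rate increases, or at time zero. So it increases at most $n$ times, and the queue has at most $n$ busy periods. Each busy period creates at most one new breakpoint, at its end. Hence every $q_e$ has $O(n^2)$ pieces.

For $j\in J$, let $g_j(\theta)$ be the sum of $q_e(\theta:s^+)$ over the branches of block $j$. Then
$$f_j(t:s_J^\theta)=\max\{0,\;f_j(t:s^+)-g_j(\theta)\}.$$
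The second expression attains the maximum when $t\le\theta$, and the first attains it when $t>\theta$.

In (3), the arguments $\alpha_j-d(p_j,p_k)$ are nondecreasing in $j$. Those that are at most $\theta$ therefore form a prefix $j<i$. Consequently,
$$q_{(p_{k-1},p_k)}(t:s_J^\theta)=\max_{0\le i\le k}\bigl\{Q_i(t)-G_i(\theta)\bigr\},\qquad G_i(\theta)=\sum_{j\in J,\ j<i}g_j(\theta).$$
Here $Q_i(t)$ is the value of (3) when block $j$ has

- its upper weights, if $j\in J$ and $j<i$;
- zero weights, if $j\in J$ and $j\ge i$;
- its lower weights, if $j\notin J$.

The function $Q_i$ belongs to a fixed scenario, so it does not depend on $\theta$ and has $O(n^2)$ pieces. We obtain
$$\ell_k(J)=\max_{0\le i\le k}\;\min\{t\ge0:Q_i(t)\le G_i(\theta)\}.$$
Each term is a composition of two known monotone piecewise linear functions. The upper envelope of these terms has polynomially many pieces and can be constructed in polynomial time. ∎

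## 6 The proof of Theorem 2

We reduce from Subset Sum with a cardinality constraint, which is NP-complete [9]. An instance consists of positive integers $a_i$, a target $K$, and a number $\kappa$ between 1 and the number of items. It is a *yes-instance* if some set $S$ of exactly $\kappa$ items has $a(S)=K$, where $a(S)=\sum_{i\in S}a_i$.

The tree encodes two instances, $I$ and $I'$, one on each side of a central edge. A gadget can add a small amount of regret only by sending a large amount of flow much earlier. Fixed background traffic limits this early flow, and the limits enforce the equation $a(S)=K$. Copies of the gadget work on different time scales, so their contributions add up.

### 6.1 The construction

Let $N$ bound the number of items, and let $A$ bound all items and targets, in both instances. Within each instance, put $\bar a_i=3A-a_i$ and $\bar K=3A\kappa-K$. For an integer $m\ge10$, set
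$$Q=100m^2NA^2,\quad b=Q^{-2m},\quad \gamma=\frac{NA}{Q},\quad \eta=\frac1m,\quad C=1+\eta,\quad Z=3AQ^{4m}+1.$$
A further parameter $r$ will be either $0$ or $mb$.

A *leaf $(\tau,c,W)$* has an edge of length $\tau$ and capacity $c$, and its weight lies in $W$. Starting at time $\tau$, it delivers flow at rate $c$ until it is empty. All vertices other than leaves have weight zero.

- **Spine.** The spine is the path $u_{m+1},\dots,u_0,v_0,\dots,v_{m+1}$, with edges of length zero. The *central edge* $u_0v_0$ has capacity $C$. The other spine edges have capacity 1.
- **Streams.** Each of $u_{m+1}$ and $v_{m+1}$ has a leaf $(Z+1,\,1,\,[0,1])$.
- **Bursts.** Each of $u_0$ and $v_0$ has a leaf $(Z+1,\,\eta+rC,\,\{\eta+rC\})$.
- **Gadgets.** For $1\le j\le m$, gadget $j$ is attached to $v_j$ and encodes $I$. For $m<j\le2m$, it is attached to $u_{j-m}$ and encodes $I'$. It has a *hub*, joined to the spine by an edge of length zero and capacity $\gamma$. The hub has a *filler* leaf $(Z,\,\gamma,\,[0,\gamma-(\kappa-1)b])$. It also has, for each item $i$, a leaf
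$$\bigl(Z-Q^{2j}\bar a_i/a_i,\;\;a_iQ^{-j},\;\;[0,\;\bar a_iQ^j+b]\bigr).$$

An item leaf that is still active at time $Z$ has delivered $\bar a_iQ^j$ units by then. Exactly $a_iQ^j$ of them were delivered in the last $Q^{2j}$ time units.

Gadget $j$ has two *checkpoints*, each consisting of a time and a budget:
$$\bigl(Z-Q^{2j},\;(K+\tfrac12)Q^j\bigr)\qquad\text{and}\qquad\bigl(Z-3AQ^{2j},\;(\bar K+\tfrac12)Q^j\bigr).$$
List all checkpoints by decreasing time as $(\beta_1,D_1),\dots,(\beta_{4m},D_{4m})$, and put $(\beta_0,D_0)=(Z+2,0)$. Since $1\le K<\bar K\le3AN$, the choice of $Q$ gives
$$0<D_h-D_{h-1}\le\beta_{h-1}-\beta_h.$$

- **Background.** For each $h\ge1$, vertex $v_0$ has a leaf of length $\beta_h$, capacity 1 and fixed weight $(\beta_{h-1}-\beta_h)-(D_h-D_{h-1})$.

The background leaves are active during disjoint time intervals, and all of them finish before $Z$. At time $\beta_h$, their total undelivered flow is
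$$Z+2-\beta_h-D_h.\tag{7}$$

The tree has $n=O(mN)$ vertices. All numbers have bit length polynomial in $m$ and the size of the instances. Deleting the interior of the central edge leaves two components, which we call the *$u$-side* and the *$v$-side*.

### 6.2 Bounding the regret

Fix a legal scenario. Let $G_j$ be the amount that gadget $j$ has not delivered to the spine by time $Z+1$. Call gadget $j$ *overloaded* if, at one of its own checkpoints $(\beta_h,D_h)$, its undelivered amount is at least $D_h+Q^j/2$.

**Lemma 11.** *Gadget $j$ finishes by time $Z+2$, and $G_j\le Nb$. If it is not overloaded, then $G_j\le b$ when it encodes a yes-instance, and $G_j=0$ otherwise.*

*Proof.* The item rates sum to at most $\gamma$, so the hub has no queue before time $Z$. Let $S$ be the set of items whose weight exceeds $\bar a_iQ^j$. Each has at most $b\le a_iQ^{-j}$ units left at time $Z$, and the other items have none left.

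Thus all flow reaches the hub by $Z+1$, and the inflow rate is nonincreasing after $Z$. So $G_j$ is the positive part of the inflow after time $Z$ minus $\gamma$. This gives
$$G_j\le\max\{0,\;|S|-\kappa+1\}\,b\le Nb\le\gamma,$$
and the gadget finishes by $Z+2$.

Suppose that $G_j>0$, so that $|S|\ge\kappa$. The undelivered amounts at the two checkpoints are at least $a(S)Q^j$ and $\bar a(S)Q^j$. If the gadget is not overloaded, then $a(S)\le K$ and $\bar a(S)\le\bar K$ by integrality. Adding these gives $3A|S|\le3A\kappa$. Hence $|S|=\kappa$, $a(S)=K$ and $G_j\le b$. ∎

Let $\chi=1$ if $I$ is a yes-instance and $\chi=0$ otherwise. Define $\chi'$ in the same way for $I'$.

**Lemma 12.** *We have*
$$R_{\max}(v_0)\le\max\{(\chi m+N)b,\;\;r+(\chi'm+N)b\}.$$
*The same bound holds for $u_0$ with $\chi$ and $\chi'$ exchanged.*

*Proof.* Fix a legal $s$. Every branch hanging from the spine finishes by $Z+2$, and both bursts finish at exactly $Z+2$. So every sink needs time at least $Z+2$, and a point off the spine is no better than the vertex from which its branch hangs. A point inside a spine edge is no better than its endpoints. Hence some spine vertex $z$ is optimal for $s$.

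Let $\varphi_i$ be the larger of $Z+2$ and the finishing time of the branch $(v_{i+1},v_i)$, with $\varphi_{m+1}=Z+2$. Define $\psi_i$ likewise on the $u$-side.

Before time $Z+1$, the gadgets on one side deliver at total rate at most $m\gamma\le\eta$, and the stream delivers nothing. When Lemma 6 is applied to these branches, only $\beta\in[Z+1,Z+2]$ can therefore matter. For such $\beta$, gadget $j$ contributes at most $G_j$. Thus
$$\varphi_0\le\varphi_i+\sum_{j\le\min(i,m)}G_j,\tag{8}$$
and the analogous inequality holds for $\psi$.

In either direction, flow reaches the central edge at rate at most $C+rC$ during $[Z+1,Z+2]$, and at rate at most $C$ at all other times. Its queue never exceeds $rC$, so it delays flow by at most $r$. Hence
$$\Theta(v_0:s)\le\max\{\varphi_0,\psi_0+r\}<Z+3.$$

Suppose that a gadget attached strictly between the central edge and $z$ is overloaded at $(\beta_h,D_h)$. Its flow and the background both use the spine edge of capacity 1 that enters $z$. By (7), $\Theta(z:s)\ge Z+2+Q/2$. This contradicts the optimality of $z$, so no such gadget is overloaded.

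If $z=v_i$, all flow from the $u$-side passes through $v_0$, so $R(v_0:s)\le\varphi_0-\varphi_i$. If $z=u_i$, all flow from the $v$-side passes through $v_0$, so $R(v_0:s)\le r+\psi_0-\psi_i$.

Now apply (8) and Lemma 11. The gadget at $z$ contributes at most $Nb$. Each of the others contributes at most $\chi b$ in the first case, and at most $\chi'b$ in the second. The argument for $u_0$ is identical. ∎

**Lemma 13.** *If $I$ is a yes-instance, every point $z$ outside the $v$-side has $R_{\max}(z)\ge r+(m-1)b$. If $I'$ is a yes-instance, the same holds for every point outside the $u$-side.*

*Proof.* We prove the first statement. The second is symmetric, because the background passes through a final edge of capacity 1 in either direction.

Let $S$ solve $I$. Give maximum weight to the stream at $v_{m+1}$, and to the filler and the items of $S$ in each of gadgets $1,\dots,m$. Give minimum weight to everything else. Then $G_j=b$ for $j\le m$.

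At time $Z+1$, at least $1+mb+\eta+rC$ units from the $v$-side have yet to enter the central edge. So every $z$ outside the $v$-side has
$$\Theta(z:s)\ge Z+2+r+mb/C\ge Z+2+r+(m-1)b.$$

It remains to show that $\Theta(v_{m+1}:s)\le Z+2$. The stream finishes on time. Let $X(\beta)$ be the undelivered flow of all gadgets and both bursts at time $\beta$, and let $Y(\beta)$ be that of the background. By Lemma 6, it suffices to prove that
$$\sigma(\beta)=Z+2-\beta-X(\beta)-Y(\beta)\ge0\qquad\text{for all }\beta\le Z+2.$$

The function $X$ decreases at rate at most $m\gamma+2(\eta+rC)\le1$. So $\sigma$ is nondecreasing while a background leaf is active and nonincreasing otherwise. It is thus enough to check the times $\beta_h$. Clearly $\sigma(\beta_0)=0$. For $h\geq1$, (7) gives $\sigma(\beta_h)=D_h-X(\beta_h)$.

Let $\beta_h$ be a checkpoint of gadget $j$. During $[\beta_h,Z]$,

- gadget $j$ delivers at most $D_h-Q^j/2$;
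- a gadget of smaller index delivers at most $3ANQ^{j-1}$;
- a gadget of larger index delivers at most $NAQ^{-j-1}\cdot3AQ^{2j}=3NA^2Q^{j-1}$.

Only $m$ gadgets carry flow, and $X(Z)\le2$. Hence
$$X(\beta_h)\le D_h-Q^j/2+3mNA^2Q^{j-1}+2\le D_h.\qquad ∎$$

### 6.3 Completing the proof

Replace every zero length by $b/(2n)$. By Lemma 4, this changes each evacuation time by at most $b/2$, and hence each regret by at most $b$. Lemmas 12 and 13 cover all points of the tree, so the following arguments apply to both the discrete and the continuous version.

*Part (b).* Take $I'=I$ and $r=0$. For a no-instance, $R_{OPT}\le(N+1)b$. For a yes-instance, every point lies outside one of the two sides, so $R_{OPT}\ge(m-2)b$.

Choose $m=N^c$ for a constant integer $c>2/\varepsilon$. Since $n=O(N^{c+1})$, the ratio of the two bounds exceeds $n^{1-\varepsilon}$ for large $N$.

*Part (a).* Take $r=mb$. If $I$ is a yes-instance and $I'$ is not, then $R_{\max}(v_0)\le(m+N+1)b$. On the other hand, every point outside the $v$-side has maximum regret at least $(2m-2)b$.

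Let $m$ be a sufficiently large constant multiple of $N$. A $(2-\varepsilon)$-approximation must then return a point on the $v$-side. Symmetrically, it must return a point on the $u$-side if only $I'$ is a yes-instance.

So, given two instances of which at least one is a yes-instance, the algorithm lets us select a yes-instance. Selman's self-reducibility argument [18] now decides satisfiability. Given a formula, reduce its two restrictions on one variable to instances $I$ and $I'$, keep the selected restriction, and repeat. If the formula is satisfiable, this ends with a satisfying assignment. Hence P = NP. ∎

## 7 The proof of Theorem 3

A *protocol* $\mathcal P$ partitions $T$ into at most $k$ subtrees $U_i$ and chooses a sink $x_i\in U_i$ in each. Its evacuation time is $\Theta(\mathcal P:s)=\max_i\Theta(U_i,x_i:s)$. The quantities $\Theta^k_{OPT}(s)$ and $R^k_{OPT}$ are defined as in Definition 3, with protocols in place of sinks.

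As in the uniform capacity algorithm of [12], we use the following partitioning theorem.

**Theorem 14 (Chen and Golin [6]).** *Let $f(U,x)\ge0$ be defined for subtrees $U$ and vertices $x\in U$. Suppose that*

1. *$f(\{x\},x)=0$;*
2. *$f(U,x)$ does not decrease when $U$ grows;*
3. *$f(U\cup\{x\},x)\ge f(U,u)$ whenever $x\notin U$ is adjacent to $u\in U$;*
4. *$f(U,x)$ is the maximum of $f(U'\cup\{x\},x)$ over the components $U'$ of $U-x$.*

*Then a protocol minimizing $\max_if(U_i,x_i)$ can be found in polynomial time, using polynomially many evaluations of $f$.*

For each fixed scenario, $\Theta(U,x:s)$ has these four properties. The new ingredient is a tractable relaxation of the set of scenarios that can be evacuated by time $\theta$.

**Lemma 15.** *Let $\theta>0$, and let $1/\delta$ be a positive integer. There is a set $\mathcal S_\theta$ of legal scenarios with the following properties.*

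*(a) It contains every legal $s$ with $\Theta^k_{OPT}(s)\le\theta$.*

*(b) All its members satisfy $\Theta^k_{OPT}(s)\le(1+2\delta)\theta$.*

*(c) Given $U$, $x$ and $t\ge0$, one can decide whether some $s\in\mathcal S_\theta$ has $\Theta(U,x:s)>t$ in time $(n/\delta)^{O(1/\delta)}$ times a polynomial in the input size.*

*Proof.* Set $\lambda=\delta\theta$ and $H=1/\delta+2$. Consider a protocol and a vertex $v$ that is not one of its sinks. Let $p(v)$ and $c_v$ refer to the edge from $v$ towards its sink. Let $\tilde c_v$ be the smallest capacity on the path to that sink, and let $\tau_v$ be the length of this path divided by $\lambda$, rounded up.

For integers $0\le i\le H$, define
$$y_v(i)=\max_{0\le i'\le i}\Bigl\{w_v(s)[i'\le\tau_v]+\sum_{u:\,p(u)=v}y_u(i')-c_v\lambda(i-i')\Bigr\}.\tag{9}$$
By Lemma 4, this recursion computes maximum labelling values when the distances to the sinks are rounded up to multiples of $\lambda$. This has two consequences.

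- If all $y_v(H)$ vanish, the protocol finishes by time $H\lambda=(1+2\delta)\theta$.
- If the protocol finishes by time $\theta$, then all $y_v(H-1)$ vanish.

Put $\mu_v=\lambda\tilde c_v/(2n)$. A *certificate* for $s$ is a protocol together with vectors $\tilde y_v$, indexed by $0,\dots,H$, such that:

- every entry of $\tilde y_v$ lies in $\{0,\mu_v,\dots,2nH\mu_v\}$, and $\tilde y_v(H)=0$;
- $\tilde y_v(i)$ is at least the right side of (9), with each $y_u(i')$ replaced by $\tilde y_u(i')$ rounded up to a multiple of $\mu_v$.

Let $\mathcal S_\theta$ consist of the legal scenarios that have a certificate. By induction $\tilde y_v\ge y_v$, which proves (b).

For (a), take a protocol that finishes by $\theta$. Working towards its sinks, let each entry of $\tilde y_v$ be the least multiple of $\mu_v$ that satisfies the second condition. We must check the first condition.

At most $2n$ roundings affect $\tilde y_v$. Each adds at most $\mu_v$, since $\tilde c$ is nondecreasing towards the sink. Thus $\tilde y_v\le y_v+\lambda\tilde c_v$. All flow through $v$ crosses an edge of capacity $\tilde c_v$ within time $\theta$, so $y_v\le\theta\tilde c_v$. The entries therefore lie in the required range.

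Moreover, $\tilde y_v(H-1)\le\lambda c_v$, so the terms with $i'<H$ in the condition for $\tilde y_v(H)$ are at most zero. The term with $i'=H$ also vanishes. Indeed, $\tilde y_u(H)=0$ by induction, and $y_v(H-1)=0$ forces $w_v(s)[H\le\tau_v]=0$. Hence $\tilde y_v(H)=0$.

For (c), we maximize $\mathrm{val}(\alpha:s)$ jointly over legal scenarios, their certificates, and $t$-labellings $\alpha$ of $(U,x)$. By Lemma 4, the labels can be restricted to $n+1$ values.

The *state* of a vertex $v$ consists of its sink in the certificate, the vector $\tilde y_v$ if $v$ is not a sink, and the label $\alpha_v$ if $v\in U$. There are $(n/\delta)^{O(1/\delta)}$ states. Apart from the bound of $k$ sinks, all constraints are local:

- the next vertex from $v$ towards its sink has the same sink;
- the labels are monotone along the edges of $U$;
- the condition on $\tilde y_v$ holds.

The last constraint involves the neighbors of $v$ only through the sum of their rounded vectors. This sum consists of multiples of $\mu_v$ and is bounded by $\tilde y_v$. Once the sum and the state are fixed, the constraint is either infeasible or imposes at most an upper bound on $w_v$. It is best to take the largest legal weight that it allows. Sinks receive their maximum weight.

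The objective is a sum of vertex and edge terms. We can therefore root $T$ and use dynamic programming, adding the children of each vertex one at a time. A table entry records the state of the vertex, the partial sum of rounded vectors, and the number of sinks used so far. This gives the stated running time. ∎

Now set $\delta=1/\lceil10/\varepsilon\rceil$, and let $d_{\min}$ be the smallest edge length. Let $\Gamma$ consist of the numbers $\delta d_{\min}(1+\delta)^i$, $i\ge0$, up to the first that is at least $\Theta(x_0:s^+)$, where $x_0$ is an arbitrary vertex. Its largest element bounds $R^k_{OPT}$ and every $\Theta^k_{OPT}(s)$.

For $\rho\in\Gamma$, set $f_\rho(U,x)=0$ if
$$\Theta(U,x:s)\le(1+2\delta)\theta+\rho\qquad\text{for all }\theta\in\Gamma\text{ and }s\in\mathcal S_\theta,$$
and set $f_\rho(U,x)=1$ otherwise. The sets $\mathcal S_\theta$ do not depend on $(U,x)$, so $f_\rho$ inherits the four properties of Theorem 14 from $\Theta$. It can be evaluated by Lemma 15(c).

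Find the smallest $\rho\in\Gamma$ for which some protocol $\mathcal P$ has cost zero, and return $\mathcal P$.

By Lemma 15(b), a minmax regret protocol has cost zero whenever $\rho\ge R^k_{OPT}$. So the value found satisfies $\rho\le(1+\delta)R^k_{OPT}+\delta d_{\min}$.

Given a legal $s$, take the smallest $\theta\in\Gamma$ with $\theta\ge\Theta^k_{OPT}(s)$. By Lemma 15(a), $s\in\mathcal S_\theta$. Hence
$$\Theta(\mathcal P:s)\le(1+2\delta)\theta+\rho\le(1+4\delta)\bigl(\Theta^k_{OPT}(s)+R^k_{OPT}\bigr)+3\delta d_{\min}.$$
If $\Theta(\mathcal P:s)$ is positive, it is at least $d_{\min}$, so the last term is at most $3\delta\,\Theta(\mathcal P:s)$. Since $(1+4\delta)/(1-3\delta)\le1+\varepsilon$, Theorem 3 follows. ∎

## 8 Conclusion and Possible Extensions

On trees with general capacities, a minmax regret sink can be approximated within a constant factor. Unless P = NP, it has no approximation scheme, and its regret cannot even be estimated within $n^{1-\varepsilon}$. If the evacuation time may grow by a factor of $1+\varepsilon$, the problem becomes tractable for any number of sinks.

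The most immediate question is the best constant, which lies between 2 and 6. Improving the $5\rho$ in Theorem 7, perhaps with a richer family of scenarios, would lower the upper bound directly. We have also made no attempt to optimize the running time.

The instances of Section 6 use exponentially large numbers. Our results leave open how well the regret value can be approximated when all input numbers are polynomially bounded integers.

Finally, Theorem 3 bounds the error relative to the evacuation time, and not relative to the regret. It would be interesting to know whether the regret itself can be approximated within a constant factor for $k>1$.

## References

1. H. Aissi, C. Bazgan and D. Vanderpooten. Min-max and min-max regret versions of combinatorial optimization problems: a survey. *European Journal of Operational Research* 197(2), 2009.
2. G. P. Arumugam, J. Augustine, M. J. Golin and P. Srikanthan. Minmax regret k-sink location on a dynamic path network with uniform capacities. *Algorithmica* 81, 2019.
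3. I. Averbakh and O. Berman. Minimax regret p-center location on a network with demand uncertainty. *Location Science* 5(4), 1997.
4. B. Bhattacharya, M. J. Golin, Y. Higashikawa, T. Kameda and N. Katoh. Improved algorithms for computing k-sink on dynamic flow path networks. *WADS*, 2017.
5. B. Bhattacharya and T. Kameda. Improved algorithms for computing minmax regret sinks on dynamic path and tree networks. *Theoretical Computer Science* 607, 2015.
6. D. Chen and M. J. Golin. Minmax centered k-partitioning of trees and applications to sink evacuation with dynamic confluent flows. arXiv:1803.09289.
7. S.-W. Cheng, Y. Higashikawa, N. Katoh, G. Ni, B. Su and Y. Xu. Minimax regret 1-sink location problems in dynamic path networks. *TAMC*, 2013.
8. L. R. Ford and D. R. Fulkerson. Constructing maximal dynamic flows from static flows. *Operations Research* 6(3), 1958.
9. M. R. Garey and D. S. Johnson. *Computers and Intractability*. Freeman, 1979.
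10. M. J. Golin, H. Khodabande and B. Qin. Non-approximability and polylogarithmic approximations of the single-sink unsplittable and confluent dynamic flow problems. *ISAAC*, 2017.
11. M. J. Golin and S. Sandeep. Minmax regret for sink location on dynamic flow paths with general capacities. arXiv:1912.12447.
12. M. J. Golin and S. Sandeep. Minmax-regret k-sink location on a dynamic tree network with uniform capacities. arXiv:1806.03814.
13. Y. Higashikawa, M. J. Golin and N. Katoh. Minimax regret sink location problem in dynamic tree networks with uniform capacity. *Journal of Graph Algorithms and Applications* 18(4), 2014.
14. B. Hoppe and É. Tardos. The quickest transshipment problem. *Mathematics of Operations Research* 25(1), 2000.
15. A. Kasperski and P. Zieliński. An approximation algorithm for interval data minmax regret combinatorial optimization problems. *Information Processing Letters* 97(5), 2006.
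16. P. Kouvelis and G. Yu. *Robust Discrete Optimization and Its Applications*. Kluwer, 1997.
17. S. Mamada, T. Uno, K. Makino and S. Fujishige. An $O(n\log^2n)$ algorithm for the optimal sink location problem in dynamic tree networks. *Discrete Applied Mathematics* 154(16), 2006.
18. A. L. Selman. P-selective sets, tally languages, and the behavior of polynomial time reducibilities on NP. *Mathematical Systems Theory* 13, 1979.
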